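\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}
\title{Local eigenvalue statistics of random block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bulk scaling limit of block tridiagonal random matrices which generalize the tridiagonal models of the beta ensembles. The result requires only moment conditions on the entries. It applies to the matrices of Dette and Reuther and to the solvable ensembles of Rider and Valk\'o. The limit is described by a matrix valued stochastic differential equation, whose dimension increases at each turning point of the underlying matrix orthogonal polynomials. For the ensembles of Rider and Valk\'o we obtain new stationary point processes. Their counting function fluctuates like that of a sine beta process, but their points repel too weakly for them to be one. The same mechanism operates at the spectral edge and disproves a conjecture of Rider and Valk\'o.
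\end{abstract}

\section{Introduction}

For every $\beta>0$ the $\beta$-Hermite ensemble, with density proportional to
\begin{equation}\label{herm}
\prod_{i<j}|x_i-x_j|^\beta\, e^{-\frac\beta4\sum_i x_i^2},
\end{equation}
is the spectrum of a tridiagonal matrix with independent entries [see Dumitriu and Edelman (2002)]. This representation led to its local limits: the $\mathrm{Airy}_\beta$ process at the edge [see Ram\'irez, Rider and Vir\'ag (2011)] and the $\mathrm{Sine}_\beta$ process in the bulk [see Valk\'o and Vir\'ag (2009)].

This paper is concerned with the block version
\begin{equation}\label{J}
J_n=\begin{pmatrix} b_1&a_1&&\\ a_1&b_2&\ddots&\\ &\ddots&\ddots&a_{n-1}\\ &&a_{n-1}&b_n\end{pmatrix},
\qquad
\begin{aligned} a_k&=\sqrt k\,A+\eta_k,\\ b_k&=\sqrt k\,B+\xi_k,\end{aligned}
\end{equation}
where $A,B$ are fixed and $\xi_k,\eta_k$ are independent random Hermitian $p\times p$ matrices. The eigenvalues of $J_n$ are the roots of the $n$th matrix orthogonal polynomial with recurrence coefficients $a_k,b_k$.

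Two families of this form have been proposed as block analogues of (\ref{herm}). Dette and Reuther (2010) fill the blocks with independent normal and chi variables. They approximate the eigenvalues by the roots of deterministic matrix polynomials and obtain the limiting spectral density [see also Delvaux and Dette (2012)]. Rider and Valk\'o (2026) use Gaussian diagonal blocks and square roots of Wishart matrices. Their family has a parameter $\gamma\ge1$, reduces to the Gaussian orthogonal or unitary ensemble ($\beta=1,2$) for $\gamma=1$, and has explicit eigenvalue densities for certain $\gamma>1$. Building on Bloemendal and Vir\'ag (2016), they find the limits at the edges. They conjecture that the soft edge limit of their solvable cases is $\mathrm{Airy}_{\beta\gamma}$, and they leave the bulk as an open problem. To our knowledge no bulk limit is known for either family when $p\ge2$, apart from the classical case $\gamma=1$.

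We derive the bulk limit for both families, and we show that block ensembles are not $\beta$-ensembles on the local scale. For $p\ge2$ and $\gamma>1$ the limit of the Rider--Valk\'o ensembles has the counting fluctuations of $\mathrm{Sine}_{\beta\gamma}$, while its level repulsion has exponent at most $\beta$. Their conjecture on the edge fails for the same reason.

Our description of the limit extends the scalar phase equation of Killip and Stoiciu (2009). Diffusion limits of transfer matrices with several channels were obtained by Bachmann and De Roeck (2010) and Valk\'o and Vir\'ag (2014), and our treatment of exponentially growing channels follows the idea of Sadel and Vir\'ag (2016). In those papers the deterministic background is constant. For (\ref{J}) it varies, and the channels start to oscillate at different turning points. There the noise is not integrable, and the new channel interacts with those which already oscillate. The passage through such a point is the main step of the proof. We do not treat the energy $0$, the finitely many energies at which a turning point lies at the end of the matrix, indefinite $A$, or channels which stop oscillating again.

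In Section 2 we state the assumptions and construct the limit equation. Section 3 contains the convergence theorem. In Section 4 we apply it to the ensembles of Rider and Valk\'o and disprove their conjecture. The matrices of Dette and Reuther and a multicomponent log-gas are discussed in Section 5.

\section{The limit equation}

From now on the blocks are real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). We write $G$ for a matrix from the Gaussian orthogonal or unitary ensemble with $\E|G_{ij}|^2=1$ for $i\ne j$ and $\E G_{ii}^2=2/\beta$. By $G_1,G_2$ we denote independent matrix Brownian motions with this law at time $1$.

We assume that the moments of every order of $\xi_k$ and $\eta_k$ are bounded in $k$, and that $\sqrt k\,\E\xi_k$ and $\sqrt k\,\E\eta_k$ converge. We also assume that the covariances of $\xi_k,\eta_k$ converge to those of independent centered Gaussian matrices $\xi,\eta$. We fix an energy $E>0$ for which one of the following conditions holds.
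\begin{itemize}
\item[(I)] $A=I$, $B=0$ and $E<2$. The matrices $\xi,\eta$ have the laws of $\sigma_1G,\sigma_2G$, and $\sigma^2:=(\sigma_1^2+4\sigma_2^2)/2>0$.
\item[(II)] The blocks are real, $A$ is positive definite, and $\xi$ has a non-singular covariance. The energy $E$ exceeds all eigenvalues of $B-2A$ and is not an eigenvalue of $B+2A$. The eigenvalues $e_1>\dots>e_m$ of $B+2A$ above $E$ are simple, and $m\ge1$.
\end{itemize}
Negative energies are covered by passing to $-J_n$ and changing the signs of the off-diagonal blocks. This replaces $B$ by $-B$.

For $u\in(0,1]$ consider the eigenvalue problem
\begin{equation}\label{pencil}
(E-\sqrt u\,B)\,c_j=\mu_j\sqrt u\,Ac_j,\qquad \sqrt u\;c_i^*Ac_j=\delta_{ij}.
\end{equation}
By Rellich's theorem $\mu_j(u)$ and $c_j(u)$ can be chosen analytic in $u$ [see Kato (1976), Chapter II]. In case (I) we take $c_j$ along the $j$th coordinate axis. Each $\mu_j$ has a negative derivative, tends to $\infty$ as $u\to0$, and stays above $-2$.

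We call the channel $j$ \emph{closed} if $\mu_j>2$, and \emph{open} if $\mu_j=2\cos\theta_j$ with $0<\theta_j<\pi$. The channels which open at the same turning point form a \emph{band}. In case (I) there is one band of size $p$, which opens at $u_1=E^2/4$. In case (II) there are $m$ bands of size one, and the $j$th opens at $u_j=(E/e_j)^2$.

The angle of band $j$ is analytic for $u>u_j$ and has a square root singularity at $u_j$. By considering the last band involved we see that
\begin{equation}\label{nonres}
\text{a non-trivial integer combination of angles of different bands is not constant.}
\end{equation}

For open channels put $f_j=c_j/\sqrt{2\sin\theta_j}$ and $\tau=\diag(|f_j|^2)$, and let
\begin{equation}\label{ZH}
\hat Z_{ij}=i f_i^*\bigl(\xi+(e^{-i\theta_i}+e^{-i\theta_j})\eta\bigr)f_j,\qquad
\hat H_{ij}=-f_i^*\bigl(\xi+(e^{-i\theta_i}+e^{i\theta_j})\eta\bigr)f_j .
\end{equation}
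We define two Gaussian processes $Z,H$ with independent increments.
\begin{itemize}
\item In case (I), $H=0$ and $dZ=\sigma(dG_1+i\,dG_2)/(2\sqrt{u-u_1})$.
\item In case (II), $Z$ is symmetric and $H$ is Hermitian with zero diagonal. The entries $Z_{ij}$ $(i\le j)$ and $H_{ij}$ $(i<j)$ are independent, rotation invariant complex Brownian motions with $\E|dZ_{ij}|^2=\E|\hat Z_{ij}|^2du$ and $\E|dH_{ij}|^2=\E|\hat H_{ij}|^2du$.
\end{itemize}
For $\lambda\in\C$ consider the Stratonovich equation
\begin{equation}\label{sde}
d\begin{pmatrix}P\\Q\end{pmatrix}=
\begin{pmatrix} i\lambda\tau\,du+i\,dH& dZ\\ dZ^*&-i\lambda\tau\,du-i\,dH^T\end{pmatrix}\circ\begin{pmatrix}P\\Q\end{pmatrix}
\end{equation}
for square matrices $P,Q$. The same noise is used for all $\lambda$.

The variance of $Z$ is not integrable at the turning points, so we fix a small $\delta>0$. We start with empty matrices and include band $j$ from the time $u_j+\delta$ on. At that time $(P,Q)$ is replaced by $(P\oplus V_j,Q\oplus I)$, where $V_j$ is an independent \emph{uniform} unitary matrix of the size of the band. This means $V_j=g$ for $\beta=2$ and $V_j=gg^T$ for $\beta=1$, where $g$ is Haar distributed on the unitary group. Let $\Xi^\delta$ be the point process of the zeros of
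\[
D^\delta(\lambda)=\det\bigl(P(1,\lambda)-Q(1,\lambda)\bigr).
\]

Along (\ref{sde}) we have
\begin{equation}\label{flux}
d(Q^*Q-P^*P)=2\Im\lambda\,(P^*\tau P+Q^*\tau Q)\,du .
\end{equation}
Thus $U=PQ^{-1}$ is unitary for real $\lambda$, and $U(1,\lambda)$ is a strict contraction for $\lambda$ in the upper half plane $\C_+$. For real $\lambda$ the differential $d\log(\det P\det Q)=\tr(U^*\circ dZ+U\circ dZ^*)$ is real. Hence $(D^\delta)^2$ has constant argument on $\R$. Variation of constants shows that $D^\delta$ is of exponential type. It is therefore a constant multiple of a real entire function of exponential type with real zeros. With $\lambda^\circ=\Re\lambda+i$, Hadamard's factorization gives
\begin{equation}\label{hadamard}
\log\Bigl|\frac{D^\delta(\lambda)}{D^\delta(\lambda^\circ)}\Bigr|=\int\log\Bigl|\frac{\lambda-t}{\lambda^\circ-t}\Bigr|\,\Xi^\delta(dt),\qquad\lambda\in\C_+ .
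\end{equation}

Let $\mathcal G$ be the group of maps $U\mapsto gUg'$, where $g,g'$ are unitary and block diagonal with respect to the bands, and $g'=g^T$ if $\beta=1$. The laws of the noise and of the $V_j$ are invariant under $\mathcal G$.

Fix a finite set $\Lambda\subset\C_+$ which contains $\lambda^\circ$ together with $\lambda$. By a \emph{state} we mean a family $\Sigma=(U(\lambda),\ell(\lambda))_{\lambda\in\Lambda}$ of contractions and real numbers. The construction above defines states $\Sigma^\delta(u)$ with $\ell(\lambda)=\log|\det Q(\lambda)/\det Q(\lambda^\circ)|$, and their laws are $\mathcal G$-invariant. Let $\mathcal T_{u',u''}$ be the random map of states given by (\ref{sde}) on an interval $[u',u'']$ with a fixed set of channels. Distances between laws are Prokhorov distances.

\head{Lemma 2.1.} \textit{Let $\Sigma'$ converge in law to a state $\Sigma$ with a $\mathcal G$-invariant law, and let both be independent of the noise. Then the distance between the laws of $\mathcal T_{u',u''}\Sigma'$ and $\mathcal T_{u',u''}\Sigma$ tends to zero, uniformly in $u',u''$.}

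\head{Proof.} Let $\Gamma=(\Gamma_{ij})_{i,j=1,2}$ be the fundamental matrix of (\ref{sde}) on the interval, mapping $(P,Q)$ to $(P',Q')$. By (\ref{flux}) the block $\Gamma_{22}$ is invertible and the map $(P,Q')\mapsto(Q,P')$ is a contraction. Its blocks are therefore contractions $R,T,R',T'$, with $R=-\Gamma_{22}^{-1}\Gamma_{21}$, and
\[
U'=R'+T'U(I-RU)^{-1}T,\qquad \det Q'=\det\Gamma_{22}\,\det(I-RU)\,\det Q .
\]
The function $\phi\mapsto\log|\det(I-e^{i\phi}RU)|$ has mean zero and is at most $p\log2$. Since $U$ and $e^{i\phi}U$ have the same law, $\E\bigl|\log|\det(I-RU)|\bigr|\le2p\log2$. Hence $\|(I-RU)^{-1}\|$ is tight, uniformly in the interval. Now couple $\Sigma'$ and $\Sigma$ so that they are close in probability, and use the same $\Gamma$ for both. \hfill$\Box$

\section{Bulk asymptotics for eigenvalues of random block matrices}

Let $x_1,\dots,x_{np}$ be the eigenvalues of $J_n$, and let $\Xi_n$ be the point process of the numbers $\sqrt n\,(x_i-E\sqrt n)$. Convergence of point processes is convergence in law for the vague topology.

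\head{Theorem 3.1.} \textit{Under the assumptions of Section 2 the processes $\Xi^\delta$ converge as $\delta\to0$ to a point process $\Xi$, and $\Xi_n$ converges to $\Xi$ as $n\to\infty$. In particular, the limit depends on the random matrices $\xi_k,\eta_k$ only through their limiting covariances.}

\head{Proof.} We condition on $\|\xi_k\|,\|\eta_k\|\le n^{0.01}$ for $k\le n$. This event has probability $1-o(n^{-10})$. The conditioning preserves independence and changes each moment by $o(n^{-10})$. For random quantities, $O(\cdot)$ denotes a bound in every $L^q$, conditionally on the previous steps of the recursion below. The corresponding conditional expectation is $\E_k$.

\medskip\noindent\emph{The recursion.} Let $x=E\sqrt n+\lambda/\sqrt n$ with $\lambda\in\C_+$. The Schur complements
\[
X_1=x-b_1,\qquad X_{k+1}=x-b_{k+1}-a_kX_k^{-1}a_k
\]
have positive definite imaginary parts, and $\det(x-J_n)=\prod_k\det X_k$. Choose $u_0>0$ with $\sqrt{u_0}(\|B\|+2\|A\|)<E/2$, and let $k_0=\lfloor u_0n\rfloor$.

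For $k\ge k_0$ let $C_k$ be the matrix with columns $c_j(k/n)$, and let $\mu=\diag(\mu_j(k/n))$. Then $\hat X_k=C_k^*X_kC_k/\sqrt n$ satisfies
\[
\hat X_{k+1}=L_k(\mu-\hat X_k^{-1})L_k^*+M_k ,
\]
where $L_k=C_{k+1}^*a_kC_k/\sqrt n$ and $M_k=C_{k+1}^*(x-b_{k+1})C_{k+1}/\sqrt n-L_k\mu L_k^*$. The pairs $(L_k,M_k)$ are independent. With $\eta'=C_k^*\eta_kC_k$ and $\xi'=C_k^*\xi_{k+1}C_k$, equation (\ref{pencil}) gives
\begin{equation}\label{LM}
L_k=I+\frac{\eta'}{\sqrt n}+O(n^{-1}),\qquad M_k=-\frac{\xi'+\eta'\mu+\mu\eta'}{\sqrt n}+O(n^{-1}),
\end{equation}
and $\lambda$ enters only through the summand $\lambda C_{k+1}^*C_{k+1}/n$ of $M_k$. Write $\hat X_k=\alpha_k\omega_k^{-1}$, where $\omega_{k_0}=I$ and
\[
\begin{pmatrix}\alpha_{k+1}\\ \omega_{k+1}\end{pmatrix}=\begin{pmatrix}L_k&M_k(L_k^*)^{-1}\\0&(L_k^*)^{-1}\end{pmatrix}\begin{pmatrix}\mu&-I\\I&0\end{pmatrix}\begin{pmatrix}\alpha_k\\ \omega_k\end{pmatrix}.
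\]
Up to a factor independent of $\lambda$, we then have $\det(x-J_n)=\det(x-J_{k_0-1})\det\alpha_n$.

Let $\zeta^\pm$ be the diagonal matrices with entries $e^{\pm i\theta_j}$ for open channels, and $e^{\pm\kappa_j}$ for closed channels, where $\mu_j=2\cosh\kappa_j$ and $\kappa_j>0$. Define
\[
P_k=|\zeta^+-\zeta^-|^{-1/2}(\alpha_k-\zeta^+\omega_k),\qquad Q_k=|\zeta^+-\zeta^-|^{-1/2}(\alpha_k-\zeta^-\omega_k).
\]
For every vector $z\neq0$,
\begin{equation}\label{form}
\sum_{j\ \rm open}\bigl(|(Q_kz)_j|^2-|(P_kz)_j|^2\bigr)+2\sum_{j\ \rm closed}\Im\bigl(\overline{(Q_kz)_j}(P_kz)_j\bigr)=2\Im (z^*\omega_k^*\alpha_kz)>0 .
\end{equation}
Hence $Q_k$ is invertible and $S_k=P_kQ_k^{-1}$ is analytic in $\lambda\in\C_+$. The block $U_k$ of $S_k$ which belongs to the open channels is a contraction. In case (II) the symmetry of $\hat X_k$ gives $|(S_k)_{ab}|=|(S_k)_{ba}|$.

In these coordinates one step consists of the \emph{free step} $\diag(\zeta^-,\zeta^+)$, followed by a matrix $I+N_k$ close to the identity. The $N_k$ are independent, and for real $\lambda$ the matrix $I+N_k$ preserves the form on the left of (\ref{form}). The free step maps $S$ to $\zeta^-S\zeta^-$. The second factor acts by
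\begin{equation}\label{step}
S\mapsto S+(N_{12}+N_{11}S-SN_{22}-SN_{21}S)(I+N_{21}S+N_{22})^{-1},
\end{equation}
and it multiplies $\det Q$ by $\det(I+N_{21}S+N_{22})$.

Let $\Sigma_n(u)$ be the state formed by $U_k(\lambda)$ and $\ell_k(\lambda)=\log|\det Q_k(\lambda)/\det Q_k(\lambda^\circ)|$ for $k=\lfloor un\rfloor$. We call the time $u$ \emph{regular} if, with probability tending to one, the rows of $S_k(\lambda)$ which belong to closed channels have norm at most $n^{-0.48}$ for all $\lambda\in\Lambda$.

The time $u_0$ is regular. Indeed, $X_{k_0}^{-1}$ is the last diagonal block of $(x-J_{k_0})^{-1}$, and the Neumann series of this resolvent converges geometrically. At distance $l$ from the corner, the blocks of $J_{k_0}/\sqrt n$ are constant up to $O(n^{-0.49}+l/n)$. Thus $\hat X_{k_0}=\zeta^++O(n^{-0.49})$, which also gives $\ell_{k_0}\to0$. The following two lemmas describe the further evolution. They are proved below.

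\head{Lemma A.1.} \textit{Let $u'$ be regular and let $[u',u'']$ contain no turning point. Then $u''$ is regular. If $\Sigma_n(u')$ converges in law to $\Sigma$ along a subsequence, then along a further subsequence $\Sigma_n(u'')$ converges in law to $g\cdot\mathcal T_{u',u''}\Sigma$. Here $g$ is a random element of $\mathcal G$, and $g$, $\mathcal T_{u',u''}$, $\Sigma$ are independent.}

\head{Lemma A.2.} \textit{Let $\delta$ be small, let $u_j-\delta$ be regular and write $\Sigma_n(u_j-\delta)=(U,\ell)$. Then $u_j+\delta$ is regular. Moreover, there are deterministic diagonal unitary matrices $g$ such that the distance between the laws of $\Sigma_n(u_j+\delta)$ and $(gUg\oplus V_j,\ell)$ tends to zero as $n\to\infty$ and then $\delta\to0$. Here $V_j$ is uniform, independent of $(U,\ell)$, and the same for all $\lambda$.}

\bigskip\noindent\emph{Convergence of the states.} We claim that for every $u\in[u_0,1]$ other than a turning point, $\Sigma_n(u)$ and $\Sigma^\delta(u)$ converge in law to the same $\mathcal G$-invariant limit $\Sigma(u)$. For $u<u_1$ this follows from Lemma A.1, with $\ell=0$.

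Suppose that the claim holds for $u<u_j$. The coefficients of (\ref{sde}) for the bands $1,\dots,j-1$ are continuous near $u_j$. Therefore $\Sigma(u_j-\delta)$ and the state $\Sigma^\delta$ just before the time $u_j+\delta$ have a common limit $(U,\ell)$ as $\delta\to0$.

Let $u>u_j$ lie before the next turning point, and let $\nu_\delta$ be the law of $\mathcal T_{u_j+\delta,u}(U\oplus V_j,\ell)$. It is $\mathcal G$-invariant. By Lemmas A.2, A.1 and 2.1, the distance between $\nu_\delta$ and the law of $\Sigma_n(u)$ tends to zero as $n\to\infty$ and then $\delta\to0$. Hence both families are Cauchy and have the same limit. By Lemma 2.1 this is also the limit of $\Sigma^\delta(u)$, which proves the claim.

\medskip\noindent\emph{Convergence of the roots.} For a point configuration $\Xi$ let $\ell_\Xi(\lambda)$ be the integral in (\ref{hadamard}). The eigenvalues of $J_{k_0-1}$ are at a distance of order $\sqrt n$ from $x$. Their contribution to $\log|\det(x-J_n)|$ at $\lambda$ and at $\lambda^\circ$ therefore differs by $O(1/n)$. Moreover, $\det\alpha_n$ is proportional to $\det(\zeta^+-\zeta^-S_n)\det Q_n$.

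Let $(U,\ell)=\Sigma(1)$. As in the proof of Lemma 2.1, $\det(I-U(\lambda))\ne0$ almost surely. The time $1$ is regular and the law of $\Sigma(1)$ is $\mathcal G$-invariant. Thus $\ell_{\Xi_n}$ converges in law on $\Lambda$ to
\[
\ell(\lambda)+\log|\det(I-U(\lambda))|-\log|\det(I-U(\lambda^\circ))| .
\]
By (\ref{hadamard}) the same holds for $\ell_{\Xi^\delta}$.

The functions $t\mapsto(1+t^2)\log|(\lambda-t)/(\lambda^\circ-t)|$ are continuous on $\R\cup\{\infty\}$. They separate finite measures on this compact space, as one sees by differentiating in $\Im\lambda$. For $\lambda=2i$ the function is bounded below by a positive constant. Hence the measures $\Xi_n(dt)/(1+t^2)$ and $\Xi^\delta(dt)/(1+t^2)$ are tight, and all their limit laws coincide. This proves the theorem. \hfill$\Box$

\head{Proof of Lemma A.1.} By (\ref{LM}) we have $N_k=O(n^{-1/2})$, and $\|N_k\|\le Cn^{-0.49}$ surely. The mean and the covariance of $nN_k$ and $\sqrt nN_k$, respectively, are uniformly within $o(1)$ of continuous functions of $k/n$. The free step shrinks the closed rows of $S$ by a fixed factor. By (\ref{step}) these rows stay below $n^{-0.48}$, and $u''$ is regular.

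Write $P_o,Q_o$ and $P_c,Q_c$ for the open and the closed coordinates. Consider the vectors which have $P_c=0$ before and $Q_c=0$ after the application of $I+N_k$. On them $I+N_k$ induces a linear map $\Gamma_k$ of $(P_o,Q_o)$, which is a Schur complement. For real $\lambda$ it preserves $|Q_o|^2-|P_o|^2$.

If the closed rows and columns of $S$ vanished, then $U$ would be transformed by $\Gamma_k$. The determinant of $Q$ would be multiplied by $\det(\Gamma_{k,21}U+\Gamma_{k,22})$ and by the determinant of the $(Q_c,Q_c)$ block of $I+N_k$. The logarithm of the last factor depends on $\lambda$ through $\lambda/n$ times a real number, up to $O(n^{-3/2})$. Its total contribution to $\ell$ thus tends to zero. The true increments of $U$ and $\ell$ differ from these by terms with conditional mean $O(n^{-1.48})$ and conditional second moment $O(n^{-1.96})$. By Gronwall's inequality these terms are negligible. It remains to find the limit of the product of the $\Gamma_k$ and the free steps.

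If all channels are open, then $S=I-i\varsigma(\hat X-\zeta^-)^{-1}\varsigma$ with $\varsigma=\diag(2\sin\theta_j)^{1/2}$. Put $\tilde\xi=(f_i^*\xi_{k+1}f_j)$ and $\tilde\eta=(f_i^*\eta_kf_j)$. Differentiating and using (\ref{LM}), we see that the change of $S$ is, to first order,
\[
\frac i{\sqrt n}\Bigl[(I-S)\tilde\xi(I-S)+(I-S)\tilde\eta(\zeta^--\zeta^+S)+(\zeta^--S\zeta^+)\tilde\eta(I-S)\Bigr].
\]
The change of coordinates acts on each channel separately, so the open entries of $N_k$ are the same when closed channels are present. We conclude that
\[
\log\Gamma_k=\frac1{\sqrt n}\begin{pmatrix}i\hat H&\hat Z\\ \hat Z^*&-i\hat H'\end{pmatrix}+\frac{i\lambda}n\begin{pmatrix}T&-T\\T&-T\end{pmatrix}+\frac{R_k}n+O(n^{-3/2}).
\]
Here $\hat Z,\hat H$ are given by (\ref{ZH}) with $\xi_{k+1},\eta_k$ in place of $\xi,\eta$, the matrix $\hat H'$ arises from $\hat H$ by $\theta\mapsto-\theta$, and $T=(f_i^*f_j)$. The matrix $R_k=O(1)$ does not depend on $\lambda$, and its diagonal blocks are anti-Hermitian.

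We remove the free steps by passing to a rotating frame. This multiplies the $(i,j)$ entries of the off-diagonal blocks of $\log\Gamma_k$ by $e^{\pm i(\Theta_i+\Theta_j)}$, and those of the diagonal blocks by $e^{\pm i(\Theta_i-\Theta_j)}$, where $\Theta_j=\sum_{l\le k}\theta_j(l/n)$. If $\psi$ is analytic and not constant and $f$ is continuous, then
\[
\frac1n\sum_kf(k/n)\exp\Bigl(i\sum_{l\le k}\psi(l/n)\Bigr)\to0 ,
\]
as is seen by summing over short intervals. By (\ref{nonres}), only the terms whose phases cancel identically contribute to the means and covariances of the partial sums of the rotated matrices $\log\Gamma_k$.

By Lindeberg's theorem these partial sums converge, jointly for $\lambda\in\Lambda$, to the Gaussian process which drives (\ref{sde}), plus an additional term. This term consists of the remaining parts of $\hat H$, $\hat H'$ and $\E R_k$. It is anti-Hermitian, acts within the bands, does not depend on $\lambda$, and is independent of $(Z,H)$.

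The matrices $\Gamma_k$ are independent, and $\sum_k(\|\E\Gamma_k-I\|+\E\|\Gamma_k-I\|^2)$ is bounded in $n$. Their products therefore converge to the solution of the corresponding linear Stratonovich equation [see Kurtz and Protter (1991), Theorem 5.4]. The additional term generates a process in $\mathcal G$. Conjugation by this process removes the term and leaves the conditional law of $(Z,H)$ unchanged. Its final value and a subsequential limit of the deterministic rotations together give the element $g$. \hfill$\Box$

\head{Proof of Lemma A.2.} Fix a large constant $K$ and put
\[
d=d_k=\max\{|k-nu_j|,Kn^{1/3}\},\qquad s=s_k=(d/n)^{1/2}.
\]
We divide the window $|k-nu_j|\le\delta n$ into the \emph{middle zone} $|k-nu_j|\le Kn^{1/3}$ and the \emph{left} and \emph{right zones}. In the middle zone we treat band $j$ as open, and we freeze its entries of $\zeta^\pm$ at their values at the right end of the zone. This causes an error $O(s)=O(K^{3/2}/d)$ in the free step, which we include in $N_k$. Then $|\zeta^+-\zeta^-|$ is of order $s$ for band $j$ throughout the window. The constants in the one-step estimates depend on $K$ only in the middle zone.

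Let $y$ be the diagonal block of $S$ for band $j$, and let $w$ denote the \emph{mixed} entries, which connect this band with the other channels. We define
\[
\rho=\tr\Im y\ \text{ in the left zone},\qquad\rho=\tr(I-y^*y)\ \text{ otherwise},\qquad v=\rho+s .
\]
By (\ref{form}), $\Im y\ge0$ in the left zone and $\|y\|\le1$ otherwise, for all $\lambda\in\C_+$. The Herglotz representation gives
\begin{equation}\label{harnack}
\|y(\lambda)-y(\lambda')\|\le C\rho(\lambda),\qquad\lambda,\lambda'\in\Lambda .
\end{equation}
In the case $\|y\|\le1$ it is applied to $I-o^*y(\cdot)$, where $o$ is the unitary polar factor of $y(\lambda)$. In particular the values of $v$ at different points of $\Lambda$ are comparable.

We kill the process if $\|y\|>1$ in the left zone for some $\lambda\in\Lambda$. Expectations below refer to the event of survival.

\medskip\noindent\emph{One step.} Write $N_k=N^j+N^*$. Here $N^j$ is the step of band $j$ alone, obtained from its diagonal blocks of $L_k,M_k$ at $\lambda=0$, including the change of $\zeta^\pm$. Note that $1/(ns)=s/d$. From (\ref{LM}) we read off the following bounds.
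\begin{itemize}
\item $N^j=O(d^{-1/2})$ and $\E N^j=O(1/d)$.
\item The mixed entries of $N^*$ are $O(\sqrt{s/d})$. Its entries within band $j$ are $O(s/d)$, and its remaining entries are $O(n^{-1/2})$.
\item $\E N^*=O(s/d)$.
\end{itemize}
As in Lemma A.1, the rows of the other closed channels stay below $n^{-0.48}+Cn^{0.01}(ns)^{-1/2}\le\sqrt s$. At the end of the window they are again below $n^{-0.48}$. Together with (\ref{form}) this shows that $S$ is bounded and that $\|w\|^2\le Cv$.

If $N^*=0$, then $y$ is mapped by a M\"obius transformation $g_k$ which does not involve $\lambda$ or the other channels. In that case the block of the previously open channels changes by $O(\|w\|^2\|N^j\|)$ apart from its free rotation, and the increment of $\ell$ is $O(\rho\|N^j\|)$ by (\ref{harnack}).

We now expand (\ref{step}) and the determinant in $N^*$. Both the diagonal blocks of $S$ and the determinant are unchanged if we reverse the signs of all mixed entries of $S$ and $N^*$. Hence the mixed entries occur only in pairs. The other channels influence $y$ only through such pairs. Inserting the bounds above, we obtain
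\begin{equation}\label{err}
y_{k+1}=g_k(y_k)+\eps_k,\qquad\eps_k=O\bigl(\sqrt{vs/d}\,\bigr),\qquad\E_k\eps_k=O\bigl(\sqrt{vs}/d\bigr).
\end{equation}
In the same way, the increments of $\ell$ and of the previously open block, in the rotating frame, have
\begin{equation}\label{budget}
\text{conditional mean and conditional second moment }O(v/d).
\end{equation}

We shall show that the killing probability is at most $CK^{-3/2}+o(1)$, and that
\begin{equation}\label{key}
\E v_k\le C_Ks_k\quad\text{throughout the window.}
\end{equation}

\medskip\noindent\emph{The left zone.} Here the free step multiplies $y$ by a positive factor which is at most $1-cs$. For the Hilbert--Schmidt norm, (\ref{err}) gives
\[
\E_k\|y_{k+1}\|^4\le(1-cs)\|y_k\|^4+C\|y_k\|^2/d+C/d^2\le\|y_k\|^4+C/(sd^2).
\]
The sum of $1/(sd^2)$ over the zone is $O(K^{-3/2})$, and initially $y=O(n^{-0.48})$. The maximal inequality for supermartingales yields the bound on the killing probability.

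The matrix $\Im g_k(y)$ arises from $\Im y$ by this contraction and by a congruence with a matrix $I+O(d^{-1/2})$ of mean $I+O(1/d)$. Therefore $\E_k\rho_{k+1}\le(1-cs)\rho_k+Cv_k/d$. Since $sd\ge K^{3/2}$ is large, induction gives $\E v_k\le Cs_k$.

\medskip\noindent\emph{The middle zone.} At its entrance the coordinates of band $j$ change by a bounded matrix. The denominator of the associated M\"obius map has a bounded inverse on $\{\Im y\ge0\}$, because $\kappa_j$ at the left end and $\theta_j$ at the right end of the zone are comparable. This change multiplies $v$ by at most a constant. It alters $\ell$ and the previously open block by $O(v)$.

Afterwards we use the identity
\begin{equation}\label{defect}
I-g_k(y)^*g_k(y)=\Pi^*(I-y^*y)\Pi,\qquad\Pi=(I+N^j_{21}y'+N^j_{22})^{-1},
\end{equation}
where $y'$ is $y$ after the free rotation. With (\ref{err}) it gives $\E_kv_{k+1}\le(1+C_K/d)v_k$. The zone has $2d+O(1)$ steps, so (\ref{key}) holds in it.

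\medskip\noindent\emph{The right zone.} We pass to the rotating frame, with $\Theta=\sum_{l\le k}\theta_j(l/n)$. In this paragraph $o(1)$ is small when $n,K$ are large and $\delta$ is small. The mean and the covariance of $N^j$, multiplied by $d$, are constant up to $o(1)$. Expanding (\ref{defect}) to second order and using (\ref{err}), we get
\[
\E_k\rho_{k+1}=\rho_k+\frac1d\sum_{|r|\le2}e^{2ir\Theta}\tr\bigl[(I-y^*y)F_r(y)\bigr]+\frac{o(1)v_k+O(\sqrt{v_ks})}d ,
\]
with fixed matrix polynomials $F_r$ in $y$ and $y^*$.

The diagonal blocks of $\log(I+N^j)$ are anti-Hermitian and do not contribute to $F_0$. If $z/\sqrt d$ is the leading part of its upper right block, then the terms of $\E\,\Pi\Pi^*-I$ without oscillating factors are $d^{-1}\E(z^*yy^*z-z^*z)$. Thus
\[
F_0(y)=-\E\bigl[z^*(I-yy^*)z\bigr]\le0 .
\]

Consider the next $\epsilon d$ steps, where $\epsilon$ is a small constant. By (\ref{err}) and (\ref{defect}), the increments of $y$ have conditional mean and second moment $O(1/d)$. Those of $I-y^*y$ have conditional mean $O(v/d)$ and second moment $O(v^2/d)$. During these steps $y$ therefore moves by $O(\sqrt\epsilon)$ and $I-y^*y$ by $O(\sqrt\epsilon\,v_k)$, in the conditional $L^2$ norm.

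We may thus freeze the traces at their initial values. Summation by parts shows that the sums of $e^{2ir\Theta}$, $r\ne0$, are $O(1/s)$. Hence
\[
\E_k\rho_{k+\epsilon d}\le\rho_k+\epsilon\Bigl[\Bigl(C\sqrt\epsilon+\frac C{\epsilon sd}+o(1)\Bigr)v_k+C\sqrt{v_ks_k}\Bigr]\le\rho_k+\epsilon\bigl[\rho_k/4+Cs_k\bigr],
\]
if we first choose $\epsilon$ small, then $K$ large and $\delta$ small. During the same steps $s$ grows by a factor of at least $1+\epsilon/3$. It follows that $\E\rho_k/s_k$ remains bounded, and (\ref{key}) is proved.

\medskip\noindent\emph{Conclusion.} By (\ref{key}) we have $\sum_k\E v_k/d_k\le C_K\sqrt\delta+o(1)$. We let $n\to\infty$, $\delta\to0$ and $K\to\infty$, in this order. By (\ref{budget}) the total changes of $\ell$ and of the rotated previously open block tend to zero in probability. At the end of the window $w$ and $\rho$ tend to zero. By (\ref{harnack}) all $y(\lambda)$ are then close to one unitary matrix, which is symmetric if $\beta=1$. Since $K$ is arbitrary, $u_j+\delta$ is regular.

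It remains to identify the law of $y$. Fix a large $R$ and condition on the past at the time $u_j+\delta/R$, when $y$ is already close to a unitary matrix. Between this time and $u_j+\delta$ the errors in (\ref{err}) are negligible as $\delta\to0$, because $\sum_k\sqrt{s_k}/d_k\to0$.

The averaging argument of Lemma A.1 now applies to the maps $g_k$. Up to an independent rotation within the band, $y$ follows in the limit the equation
\[
dy=dW-y\circ dW^*\circ y,\qquad W=c\,(G_1+iG_2),
\]
for a time $\log R$. Here $c>0$, since the noise does not degenerate in either case (I) or (II). On the unitary matrices, or the symmetric unitary matrices, this is an elliptic diffusion which is invariant under a transitive compact group. As $R\to\infty$ its law converges to the uniform law, uniformly in the starting point. Thus $y$ is asymptotically uniform and independent of $\Sigma_n(u_j-\delta)$. \hfill$\Box$

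\section{The ensembles of Rider and Valk\'o}

Let $\beta\in\{1,2\}$ and $\gamma\ge1$. The matrix $T_n$ of Rider and Valk\'o (2026) is block tridiagonal with independent blocks. Its diagonal blocks are copies of $G$. Counted from the lower end, its $k$th off-diagonal block is a triangular square root of a $p\times p$ Wishart matrix $W_k$ with $N=\gamma pk$ degrees of freedom. In their notation $r=p$ and $\gamma=(r+s)/r$.

The laws of $G$ and $W_k$ are invariant under conjugation. Successive conjugations of the blocks therefore allow us to replace the triangular roots by the positive roots $W_k^{1/2}$. We have $\|W_k^{1/2}-\sqrt N\|\le\|W_k-N\|/\sqrt N$ and
\[
W_k^{1/2}-\sqrt N=\frac{W_k-N}{2\sqrt N}-\frac{(W_k^{1/2}-\sqrt N)^2}{2\sqrt N},
\]
and $(W_k-N)/\sqrt N$ converges to $G$ with all moments. Hence $T_n/\sqrt{\gamma p}$ has the spectral law of a matrix (\ref{J}) of type (I), with $\sigma^2=1/(\gamma p)$.

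Substitute $t^2=(u-u_1)/(1-u_1)$ in (\ref{sde}) and rescale $\lambda$ by $p\sqrt{4-E^2}$. For $U=PQ^{-1}$ we obtain
\begin{equation}\label{carousel}
dU=\frac{i\lambda}p\,U\,dt+\frac1{\sqrt{\gamma pt}}\,(dW-U\circ dW^*\circ U),\qquad W=\frac{G_1+iG_2}{\sqrt2}.
\end{equation}
In this section $\Xi^\delta$ is the process of the zeros of $\det(U(1,\lambda)-I)$, where $U(\delta,\lambda)=V$ is uniform. We denote its limit for $\delta\to0$ by $\Xi_{\beta,p,\gamma}$. All sine processes are normalized to have intensity $1/(2\pi)$.

\head{Theorem 4.1.} \textit{Let $0<|E|<2$ and let $x_i$ be the eigenvalues of $T_n/\sqrt{\gamma p}$. The point process of the numbers $p\sqrt{n(4-E^2)}\,(x_i-E\sqrt n)$ converges to $\Xi=\Xi_{\beta,p,\gamma}$. This process is stationary and has the following properties.}
\begin{itemize}
\item[(a)] \textit{As $L\to\infty$, the variable $(\Xi(0,L]-L/2\pi)/\sqrt{\log L}$ converges to a centered normal law with variance $2/(\pi^2\beta\gamma)$.}
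\item[(b)] \textit{If $p\ge2$, then $\Prob(\Xi(0,L]\ge2)\ge cL^{2+\beta}$ for some $c>0$ and all $L\le1$.}
\item[(c)] \textit{If $\gamma=1$, then $\Xi$ is $\mathrm{Sine}_\beta$ for every $p$. If $\gamma>1$ and $p\ge2$, then $\Xi$ is not $\mathrm{Sine}_{\beta'}$ for any $\beta'>0$.}
\end{itemize}

\head{Proof.} For $E>0$ the convergence is Theorem 3.1. The map $U\mapsto U^*$ shows that $\Xi^\delta$ is symmetric under $\lambda\mapsto-\lambda$, which covers $E<0$. A shift of $\lambda$ by $\lambda_0$ amounts to multiplying $U$ by $e^{i\lambda_0t/p}$. Thus $\Xi^\delta$ and $\Xi$ are stationary.

Let $\lambda$ be real. Differentiating the linear equation for $(P,Q)$ in $\lambda$ gives
\begin{equation}\label{speed}
-iU^*\partial_\lambda U=\frac1{2p}\,(Q^{-1})^*\int_\delta^1(P^*P+Q^*Q)\,dt\;Q^{-1}>0\qquad\text{at }t=1 .
\end{equation}
So the eigenvalues of $U(1,\lambda)$ move counterclockwise, and $\Xi^\delta$ counts their passages through $1$. By It\^o's formula the continuous argument $\varphi(t,\lambda)$ of $\det U(t,\lambda)$ satisfies
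\begin{equation}\label{phase}
d\varphi=\lambda\,dt+\frac2{\sqrt{\gamma pt}}\,\Im\tr(U^*dW)
\end{equation}
in the It\^o sense. The number $\Xi^\delta(0,L]$ differs from $(\varphi(1,L)-\varphi(1,0))/2\pi$ by at most $p$. By the invariance under $U\mapsto e^{i\phi}U$, the two have the same mean $L(1-\delta)/2\pi$.

For $\delta'<\delta$ we can realize $\Xi^\delta$ by starting at the time $\delta'$ and setting $\lambda=0$ on $[\delta',\delta]$. Raising $\lambda$ on this interval alone also moves the eigenvalues counterclockwise, by the same calculation as in (\ref{speed}). In this coupling $\Xi^{\delta'}(0,L]\ge\Xi^\delta(0,L]$. Letting $\delta'\to0$ and comparing means, we obtain a coupling with
\begin{equation}\label{couple}
\Xi(0,L]\ge\Xi^\delta(0,L],\qquad\Prob\bigl(\Xi(0,L]\ne\Xi^\delta(0,L]\bigr)\le L\delta/2\pi .
\end{equation}

(a) By (\ref{couple}) it suffices to consider $\Xi^\delta$ with $\delta=1/(L\log L)$. Put $h(t)=\tr U(t,0)^*U(t,L)$. By (\ref{phase}) the martingale part of $\varphi(1,L)-\varphi(1,0)$ has quadratic variation
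\[
\frac8{\beta\gamma p}\int_\delta^1\bigl(p-\Re h(t)\bigr)\frac{dt}t .
\]
The interval $[\delta,1/L]$ contributes $O(\log\log L)$. Moreover, $dh=i(L/p)h\,dt+O(1/t)\,dt+dm$, where $m$ is a martingale with $d\langle m\rangle\le C\,dt/t$. Solving for $h\,dt$ and integrating by parts shows that $\int_{1/L}^1h\,dt/t$ is bounded in $L^2$. The quadratic variation is therefore $(8/(\beta\gamma)+o(1))\log L$ in probability. The martingale central limit theorem gives (a).

(b) By (\ref{couple}) it suffices to consider $\delta=1/2$. By $\mathcal G$-invariance we may count the passages through $1$ of the eigenvalues of $V'^*U(1,\lambda)$, where $V'$ is uniform and independent of $U$. With positive probability the matrix (\ref{speed}) is at least $c_0I$ for all $\lambda\in[0,1]$, for some $c_0\in(0,1)$. On this event every eigenangle which lies in $(-c_0L,0)$ at $\lambda=0$ produces a point in $(0,L]$. Given $U$, these eigenangles have a density proportional to $\prod_{i<j}|e^{i\phi_i}-e^{i\phi_j}|^\beta$. Two of them lie in that arc with probability at least $cL^{2+\beta}$.

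(c) For $\gamma=1$ the matrix $T_n$ is the block tridiagonal form of the Gaussian orthogonal or unitary ensemble [see Bloemendal and Vir\'ag (2016)]. This gives the first assertion.

The process $\mathrm{Sine}_{\beta'}$ satisfies (a) with variance $2/(\pi^2\beta')$ [see Kritchevski, Valk\'o and Vir\'ag (2012)]. So only $\beta'=\beta\gamma$ has to be excluded. This process is also the limit of the circular $\beta'$-ensemble with $n$ points [see Killip and Stoiciu (2009), Nakano (2014)]. The two-point function of that ensemble is at most a constant times
\[
n^{2-\beta'}|\phi_1-\phi_2|^{\beta'}\,\E\,|\chi(e^{i\phi_1})\chi(e^{i\phi_2})|^{\beta'},
\]
where $\chi$ is the characteristic polynomial of the ensemble with $n-2$ points. The Morris integral gives $\E|\chi(1)|^{2\beta'}=O(n^{2\beta'})$ [see Forrester (2010), Chapter 4]. By the Cauchy--Schwarz inequality, $\mathrm{Sine}_{\beta'}$ has two points in $(0,L)$ with probability $O(L^{2+\beta'})$. For $\beta'>\beta$ this contradicts (b). \hfill$\Box$

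\bigskip

We now turn to the edge. By Theorem 1.2 of Rider and Valk\'o (2026), the largest eigenvalues of $T_n$, suitably centered, scaled and reflected, converge to the Dirichlet eigenvalues $\Lambda_0\le\Lambda_1\le\cdots$ of
\[
\mathcal H=-\frac{d^2}{dx^2}+px+\sqrt{2/\gamma}\;G_1'(x)
\]
on the positive half line. Their Conjecture 1.5 states that this limit is $\mathrm{Airy}_{\beta\gamma}$ if $p\ge2$ and $\beta\gamma=\beta+2/p$, and if $(\beta,p,\gamma)=(1,2,3)$.

\head{Theorem 4.2.} \textit{Let $p\ge2$ and $\beta'>\beta$. Then no affine image of the spectrum of $\mathcal H$ has the law of $\mathrm{Airy}_{\beta'}$. In particular, the conjecture of Rider and Valk\'o is false in each of its cases.}

\head{Proof.} For an increasing sequence $(\Lambda_j)$ consider the event
\[
\mathcal E(\epsilon,K)=\Bigl\{\Lambda_1-\Lambda_0<\epsilon,\ \ \sum_{j\ge2}(\Lambda_j-\Lambda_1)^{-2}<K\Bigr\}.
\]
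We show that it has probability at most $C_K\epsilon^{1+\beta'}$ for the reflected $\mathrm{Airy}_{\beta'}$ process. We then show that for $\mathcal H$ it has probability at least $c\epsilon^{1+\beta}$, for some $K$ and all small $\epsilon$.

Let $\Lambda_j=n^{1/6}(2\sqrt n-x_{j+1})$, where $x_1>x_2>\cdots$ have the law (\ref{herm}) with parameter $\beta'$. Condition on $\Lambda_j$ for $j\ge2$ and on $\bar\Lambda=(\Lambda_0+\Lambda_1)/2$. Then $t=(\Lambda_1-\Lambda_0)/2$ has a density on $(0,\Lambda_2-\bar\Lambda)$ proportional to
\[
t^{\beta'}\;e^{-\beta'n^{-1/3}t^2/2}\prod_{j\ge2}\Bigl(1-\frac{t^2}{(\Lambda_j-\bar\Lambda)^2}\Bigr)^{\beta'} .
\]
The factor after $t^{\beta'}$ is at most one. If $\sum_{j\ge2}(\Lambda_j-\bar\Lambda)^{-2}\le K+1$, it is bounded below for $t^2\le1/(2K+2)$. Hence $\Prob(\mathcal E(\epsilon,K+1))\le C_K\epsilon^{1+\beta'}$, uniformly in $n$.

By Ram\'irez, Rider and Vir\'ag (2011) the $\Lambda_j$ converge jointly in law to the reflected $\mathrm{Airy}_{\beta'}$ process. In Section 5 of that paper the rescaled matrix is bounded below by a multiple of the discrete Airy operator, minus a constant. By the min-max principle, $\Lambda_j\ge c_nj^{2/3}-C_n$ with tight $1/c_n$ and $C_n$. Thus $\sum_{j>J}(\Lambda_j-\Lambda_1)^{-2}$ is small in probability for large $J$, uniformly in $n$. The upper bound therefore passes to the limit.

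For the lower bound let $\mathcal H_0=-d^2/dx^2+px$ and $\phi(x)=\sqrt2e^{-x}$. Write $G_1'=\phi\,g+\tilde G'$, where $g=\int\phi\,dG_1$ has the law of $G$ and is independent of $\tilde G$. Put
\[
m=\sup_{x\ge0,\;0\le t\le1}\|\tilde G(x+t)-\tilde G(x)\|\big/\sqrt{1+x}.
\]
Subtract from $\tilde G$ its average over $[x,x+1]$ and integrate by parts. This gives $|\langle f,\tilde G'f\rangle|\le Cm\langle f,\mathcal H_0f\rangle$. The variable $m$ is the norm of a centered Gaussian element of a separable Banach space. It is therefore arbitrarily small with positive probability.

Decompose $g=\diag(0,0,1,\dots,1)+y+z$. Here $y$ lies in the $(\beta+1)$-dimensional space of traceless Hermitian matrices supported in the upper left $2\times2$ block, and $z$ is orthogonal to this space. The variables $y,z,\tilde G$ are independent.

If $z=0$ and $m=0$, then $\mathcal H$ is a direct sum of scalar operators $\mathcal H_0+\sqrt{2/\gamma}\,a\phi$, with $a=\pm\|y\|$ or $a=1$. Their lowest eigenvalue is strictly increasing in $a$. For small $r$ and $\|y\|\le2r$, the eigenvalues $\Lambda_0,\Lambda_1$ are thus separated from the others by a fixed gap. This persists if $z$ and $m$ are small, and the spectral projection $\Pi$ of these two eigenvalues depends continuously on the perturbation [see Kato (1976), Chapters VI and VII].

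Let $\Pi_0$ be this projection for $y=z=0$ and $m=0$. Its range is identified with $\R^2$ or $\C^2$ by the scalar ground state. The polar factor of $\Pi\Pi_0$ carries the restriction of $\mathcal H$ to a continuous $2\times2$ matrix function $h(y)$ with eigenvalues $\Lambda_0,\Lambda_1$.

For $z=0$ and $m=0$ the traceless part of $h(y)$ is a positive multiple of $y$. For small $z$ and $m$ it still has a positive inner product with $y$ on the sphere $\|y\|=r$. By Brouwer's theorem it vanishes at some $y^\circ$ with $\|y^\circ\|\le r$, and there $\Lambda_0=\Lambda_1$. The eigenvalues are Lipschitz functions of $y$. Hence $\Lambda_1-\Lambda_0<\epsilon$ on a ball of radius $c\epsilon$ around $y^\circ$, whose Gaussian measure is at least $c\epsilon^{\beta+1}$. On this event $\Lambda_2-\Lambda_1\ge c$ and $\Lambda_j\ge cj^{2/3}-C$. Thus $\mathcal E(\epsilon,K)$ occurs with a fixed $K$. \hfill$\Box$

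\bigskip

Theorem 4.2 also contradicts Corollary 1.4 of Rider and Valk\'o (2026), which asserts the limits $\mathrm{Airy}_2$ and $\mathrm{Airy}_4$ in two cases. The discrepancy can be traced to their Corollary 1.3. The eigenvalues $q_i$ of a matrix Riccati process with noise $\sqrt{2/\gamma}\,dG_1$ repel with strength $2/(\gamma(q_i-q_j))$, and the factor $1/\gamma$ is missing there. Once it is restored, the diffusion no longer reduces to that of Bloemendal and Vir\'ag (2016) with parameter $\beta\gamma$.

\section{Examples}

We first consider the matrices of Dette and Reuther (2010), with parameters $\gamma_1,\dots,\gamma_p>0$ and $n$ blocks. After reversing the order of the blocks they have the form (\ref{J}), with $\gamma_0=0$ and
\[
A=\sqrt{p/2}\,\bigl(\sqrt{\gamma_{p-|i-j|}}\bigr)_{i,j=1}^p,\qquad B=\sqrt{p/2}\,\bigl(\sqrt{\gamma_{|i-j|}}\bigr)_{i,j=1}^p .
\]
A chi variable with $\nu$ degrees of freedom has mean $\sqrt\nu-1/(4\sqrt\nu)+o(\nu^{-1/2})$, variance $1/2+o(1)$ and bounded central moments. So the moment assumptions of Section 2 hold. The entries of $\xi$ and $\eta$ are independent up to symmetry. They have variance $1/4$, except for the diagonal entries of $\xi$, which have variance $1$.

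Suppose that both matrices $2A\pm B$ are positive definite with simple eigenvalues. Then Theorem 3.1 gives the local limit at every energy in the limiting spectrum, except for $0$, the eigenvalues of $2A+B$ and the eigenvalues of $B-2A$. For $p=2$ the condition is $4\gamma_2>9\gamma_1$. It covers the parameters $(2,8)$ and $(1,100)$ which were simulated by Dette and Reuther. It also holds for their example $(1,4,25)$ with $p=3$. There, up to the factor $\sqrt{3/2}$, the eigenvalues of $2A+B$ are $6$ and $12\pm\sqrt{54}$, and those of $2A-B$ are $10$ and $10\pm\sqrt{18}$.

To make the limit explicit, let $p=2$ and $4\gamma_2>9\gamma_1$, and put $a=\sqrt{\gamma_1}+\sqrt{\gamma_2}$ and $b=\sqrt{\gamma_1}$. For $2\sqrt{\gamma_2}-3\sqrt{\gamma_1}<E<2a+b$ only one channel opens, at $u_1=E^2/(2a+b)^2$. With $U=e^{i\varphi}$ and $\Delta(u)=4a^2u-(E-b\sqrt u)^2$, equation (\ref{sde}) becomes
\[
d\varphi=\frac{2\lambda\,du+3\,\Im(e^{-i\varphi}dW)}{\sqrt{\Delta(u)}},\qquad u_1<u\le1 ,
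\]
where $W$ is a complex Brownian motion with $\E|dW|^2=du$. The limit points are the $\lambda$ with $\varphi(1,\lambda)\in2\pi\mathbb Z$. If $b$ were zero, a change of time would give the equation of a sine process, independently of $E$. For $b>0$ the ratio of the noise to the drift varies along the matrix in a way which depends on the energy. For $0<E<2\sqrt{\gamma_2}-3\sqrt{\gamma_1}$ a second channel opens, and $U$ becomes a symmetric unitary $2\times2$ matrix.

Our last example is a log-gas with $p$ species. For $\beta\in\{1,2\}$, $p\ge2$ and $\beta\gamma=\beta+2/p$, Theorem 1.1 of Rider and Valk\'o (2026) shows that the eigenvalues of $T_n$ have a density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\;e^{-\frac\beta4\sum_ix_i^2}\sum_{\mathcal A_1,\dots,\mathcal A_p}\ \prod_{l=1}^p\ \prod_{\substack{i<j\\ i,j\in\mathcal A_l}}(x_i-x_j)^2 .
\]
The sum runs over the partitions of $\{1,\dots,np\}$ into $p$ sets of size $n$. Theorem 4.1 identifies the bulk limit of this gas by (\ref{carousel}). On large scales its counting function has the Gaussian fluctuations of a log-gas with the averaged exponent $\beta+2/p$. By Theorems 4.1 and 4.2, neither its bulk limit nor its edge limit is that of such a gas.

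\section*{References}
\begingroup
\parindent=0pt \parskip=5pt

S.\ Bachmann and W.\ De Roeck (2010). From the Anderson model on a strip to the DMPK equation and random matrix theory. J.\ Stat.\ Phys.\ 139, 541--564.

A.\ Bloemendal and B.\ Vir\'ag (2016). Limits of spiked random matrices II. Ann.\ Probab.\ 44, 2726--2769.

S.\ Delvaux and H.\ Dette (2012). Zeros and ratio asymptotics for matrix orthogonal polynomials. J.\ Anal.\ Math.\ 118, 657--690.

H.\ Dette and B.\ Reuther (2010). Random block matrices and matrix orthogonal polynomials. J.\ Theoret.\ Probab.\ 23, 378--400.

I.\ Dumitriu and A.\ Edelman (2002). Matrix models for beta ensembles. J.\ Math.\ Phys.\ 43, 5830--5847.

P.J.\ Forrester (2010). Log-Gases and Random Matrices. Princeton University Press, Princeton.

T.\ Kato (1976). Perturbation Theory for Linear Operators. Springer, Berlin.

R.\ Killip and M.\ Stoiciu (2009). Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. Duke Math.\ J.\ 146, 361--399.

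E.\ Kritchevski, B.\ Valk\'o and B.\ Vir\'ag (2012). The scaling limit of the critical one-dimensional random Schr\"odinger operator. Comm.\ Math.\ Phys.\ 314, 775--806.

T.G.\ Kurtz and P.\ Protter (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. Ann.\ Probab.\ 19, 1035--1070.

F.\ Nakano (2014). Level statistics for one-dimensional Schr\"odinger operators and Gaussian beta ensemble. J.\ Stat.\ Phys.\ 156, 66--93.

J.\ Ram\'irez, B.\ Rider and B.\ Vir\'ag (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. J.\ Amer.\ Math.\ Soc.\ 24, 919--944.

B.\ Rider and B.\ Valk\'o (2026). Solvable families of random block tridiagonal matrices. SIGMA 22, 049. arXiv:2412.04579.

C.\ Sadel and B.\ Vir\'ag (2016). A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes. Comm.\ Math.\ Phys.\ 343, 881--919.

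B.\ Valk\'o and B.\ Vir\'ag (2009). Continuum limits of random matrices and the Brownian carousel. Invent.\ Math.\ 177, 463--508.

B.\ Valk\'o and B.\ Vir\'ag (2014). Random Schr\"odinger operators on long boxes, noise explosion and the GOE. Trans.\ Amer.\ Math.\ Soc.\ 366, 3709--3728.

\endgroup
\end{document}
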